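\documentclass[a4paper,11pt,DIV=11,abstract=on]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Sp{{\mathbb S}}
\def\SO{{\mathrm{SO}}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Tight Wavelet Frames on the Sphere:\\ The Group-Theoretic Approach and Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Antoine and Vandergheynst \cite{AV99} obtain continuous wavelet frames on the sphere by rotating and conformally dilating a single function. We decide whether these frames can be tight. On the whole space $L_2(\Sp^n)$, $n\ge2$, they cannot, although the two frame bounds can be arbitrarily close. On a subspace of finite codimension they can be tight if and only if $n=2$. In that case an elementary wavelet generates a Parseval frame for the functions of mean zero. No wavelet with this property has half a derivative, and this threshold is sharp. For fields of non-zero spin on $\Sp^2$ we obtain Parseval frames for the whole space.
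\end{abstract}

%------------------------------------------------------------
\section{Introduction}\label{sec:intro}
%------------------------------------------------------------

Wavelet constructions on the sphere differ mainly in what they use in place of a dilation. If the scale acts on the coefficients of a spherical harmonic expansion, then tight frames can be built by design, see \cite{FW97,NPW06,IN15,HKS26} and, for spin fields, \cite{GM10}. The wavelets at different scales are then not images of one function under transformations of the sphere.

The group-theoretic approach of Antoine and Vandergheynst \cite{AV99,AV98} keeps this feature of the Euclidean theory. It uses the conformal action of the Lorentz group, and it has been carried over to other manifolds \cite{AV07,CGR15}. Its frame operator acts on the spherical harmonics of degree $\ell$ by a number $G_\ell$. Dahlke et al.\ \cite{D20} proved in detail that, under explicit conditions on the wavelet, these numbers lie between two positive constants. In Euclidean space an admissible wavelet gives a tight frame, so that the same wavelet serves for analysis and synthesis. On the sphere this requires all $G_\ell$ to be equal. Neither \cite{AV99} nor \cite{D20} decides whether this can happen, and we know of no answer elsewhere. In the discrete theory, the tension between dilation and compactness led to the use of weighted and controlled frames \cite{BVAJM05}.

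The aim of this paper is to settle the tightness problem on all spheres $\Sp^n$, $n\ge2$. The answer is negative on the full space. On $\Sp^2$, however, the obstruction has rank one, while in every higher dimension it is not even of trace class.

We take our strategy from \cite{D20}. There, the stereographic projection turns $G_\ell$ into the norm of a convolution in the scale variable, which is studied through the Mellin transforms of the Legendre functions and their Bessel limit. For the frame property it is enough that these transforms do not vanish on an interval. We compute with them exactly. Remarks along the way identify what is taken from earlier work.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:main} states the results. In Section~\ref{sec:cond} we express tightness through a sequence of convolutions. Section~\ref{sec:obstr} derives an inequality between the numbers $G_\ell$, from which the non-existence statements follow. Nearly tight frames and Parseval frames are constructed in Section~\ref{sec:parseval}. The most delicate part, the sharp restriction on smoothness, is treated in Section~\ref{sec:reg}.

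%------------------------------------------------------------
\section{Preliminaries}\label{sec:prelim}
%------------------------------------------------------------

\subsection{Continuous frames and tightness}

Let $H$ be a Hilbert space and $(X,\nu)$ a measure space. A weakly measurable family $\{\eta_x\}_{x\in X}\subset H$ is a \emph{Bessel family} if
\[
\langle A\phi,\phi\rangle=\int_X|\langle\phi,\eta_x\rangle|^2\,d\nu(x),\qquad\phi\in H,
\]
defines a bounded operator $A$, the \emph{frame operator}. It is a \emph{frame} if $A$ is also boundedly invertible, see \cite{AAG00}. A Bessel family is \emph{tight on} a closed subspace $V$ if there is $c>0$ with $\langle A\phi,\phi\rangle=c\|\phi\|^2$ for all $\phi\in V$. For $c=1$ we speak of a \emph{Parseval frame} for $V$. If the family is tight on a subspace of finite codimension, then $A-cI$ has finite rank.

\subsection{Group theoretic aspects}\label{ssec:group}

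Let $n\ge2$ and $\rho=n/2$. We write $\omega=(\xi\sin\theta,\cos\theta)\in\Sp^n$ with $\xi\in\Sp^{n-1}$ and $\theta\in[0,\pi]$. For $n=2$ we put $\xi=(\cos\varphi,\sin\varphi)$. Spheres and rotation groups carry their invariant \emph{probability} measures. Thus the measure on $\Sp^n$ is $c_n\sin^{n-1}\theta\,d\theta\,d\xi$, with $c_2=\frac12$.

The Iwasawa decomposition $\SO(n+1,1)_0=KAN$ identifies $X=\SO(n+1,1)_0/N$ with $\SO(n+1)\times\R^+_*$. The invariant measure on $X$ is
\[
d\nu(\gamma,a)=\frac{d\gamma\,da}{a^{n+1}}.
\]
Rotations and dilations act unitarily on $L_2(\Sp^n)$ by $R_\gamma f(\omega)=f(\gamma^{-1}\omega)$ and
\[
D_af(\theta,\xi)=\Bigl(\frac{2a}{(a^2-1)\cos\theta+a^2+1}\Bigr)^{\rho}f(\theta_{1/a},\xi),
\qquad \tan\tfrac{\theta_a}{2}=a\tan\tfrac\theta2 .
\]
The wavelet system of \cite{AV99,AV98} is $\{R_\gamma D_a\eta\}_{(\gamma,a)\in X}$. We call $\eta\in L_2(\Sp^n)$ a \emph{Bessel vector} if this is a Bessel family, and we denote its frame operator by $A_\eta$.

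Let $\Pi_\ell$ be the projection onto the spherical harmonics of degree $\ell$, and let $d_\ell\asymp(\ell+1)^{n-1}$ be its rank. Fix an orthonormal basis $(E_\mu)$ of $L_2(\Sp^{n-1})$ consisting of spherical harmonics, with $E_0=1$, and let $m=m(\mu)$ be the degree of $E_\mu$. An orthonormal basis of the range of $\Pi_\ell$ is
\[
Y_{\ell,\mu}(\theta,\xi)=q_{\ell,m}(\cos\theta)\,\sin^m\theta\;E_\mu(\xi),\qquad m\le\ell .
\]
Here $q_{\ell,m}$ is a positive multiple of the Gegenbauer polynomial $C_{\ell-m}^{(m+(n-1)/2)}$. We set $Y_{\ell,\mu}=0$ for $\ell<m$. At the north pole, $Y_{\ell,0}$ has the value $\sqrt{d_\ell}$. The three-term recurrence of the Gegenbauer polynomials reads
\begin{equation}\label{eq:cos}
\cos\theta\,Y_{\ell,\mu}=\alpha_{\ell+1,m}Y_{\ell+1,\mu}+\alpha_{\ell,m}Y_{\ell-1,\mu},
\qquad
\alpha_{\ell,m}^2=\frac{\ell(\ell+n-2)-m(m+n-2)}{(2\ell+n-1)(2\ell+n-3)},
\end{equation}
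where $\alpha_{\ell,m}>0$ is given by this formula for $\ell>m$, and $\alpha_{\ell,m}=0$ otherwise. For $n=2$ we use the basis $e^{im\varphi}$, $m\in\Z$. Then $Y_{\ell,m}=\sqrt{2\ell+1}\,\bar P_\ell^{|m|}(\cos\theta)e^{im\varphi}$, where
\[
\bar P_\ell^j(u)=\sqrt{\tfrac{(\ell-j)!}{(\ell+j)!}}\,(1-u^2)^{j/2}\frac{d^j}{du^j}P_\ell(u)
\]
and $P_\ell$ is the Legendre polynomial.

For $n=2$ we also consider the other principal series representations of $\SO(3,1)_0\cong\mathrm{PSL}(2,\C)$. For $s\in\Z$ and $\lambda\in\R$ they act on $L_2(\C)$ by
\[
U_{s,\lambda}(g)f(z)=|J|^{-2+2i\lambda}\Bigl(\frac{J}{|J|}\Bigr)^{-2s}f(g^{-1}z),
\]
where $J=g_{21}z+g_{22}$ and $(g_{21},g_{22})$ is the second row of $g^{-1}$. Rotations correspond to $\mathrm{SU}(2)$, and the dilation $a$ acts by $f\mapsto a^{-1+i\lambda}f(\cdot/a)$. Under the stereographic projection $z=\tan(\theta/2)e^{i\varphi}$, the representation $U_{0,0}$ is the one above, and $U_{s,0}$ is the action on fields of spin $s$.

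We use two standard facts \cite{GMS63}. The restriction of $U_{s,\lambda}$ to the rotations contains the irreducible representation of dimension $2\ell+1$ once for every $\ell\ge|s|$, and nothing else. In the $\ell$-th summand, the vectors fixed by all rotations about the polar axis are the multiples of the unit vector
\begin{equation}\label{eq:spinbasis}
\phi_\ell(z)=\sqrt{\tfrac{2\ell+1}{\pi}}\,(1+|z|^2)^{-1+i\lambda}\,\bar P_\ell^{|s|}(\cos\theta)\,e^{-is\varphi}.
\end{equation}

%------------------------------------------------------------
\section{Main result}\label{sec:main}
%------------------------------------------------------------

We measure smoothness in the variable $x=\log\tan(\theta/2)$, in which dilations become translations. For $\eta\in L_2(\Sp^n)$ put
\begin{equation}\label{eq:Psi}
\Psi(x,\xi)=(1-\cos\theta)^\rho\,\eta(\theta,\xi),\qquad(x,\xi)\in\R\times\Sp^{n-1}.
\end{equation}

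\begin{thm}[Main Result]\label{thm:main}
Let $n\ge2$.
\begin{itemize}
\item[i)] No Bessel vector generates a tight frame for $L_2(\Sp^n)$. For every $\varepsilon>0$ there is a smooth axisymmetric $\eta$ with $\|A_\eta-I\|\le\varepsilon$.
\item[ii)] If $n\ge3$, then $A_\eta-cI$ is not of trace class for any Bessel vector $\eta$ and any $c>0$. In particular, the wavelet system is never tight on a subspace of finite codimension.
\item[iii)] If $n=2$, then the bounded functions
\[
\eta_1=\sqrt8\,\frac{\cot(\theta/2)}{1-\cos\theta}\,\cos\varphi\;\mathbf 1_{\{\theta>\pi/2\}},
\qquad
\eta_2=\frac{8\cos2\varphi}{1+\cos\theta}\;\mathbf 1_{\{\theta<\pi/2\}}
\]
have the frame operators $A_{\eta_1}=I-\Pi_0$ and $A_{\eta_2}=I-\Pi_0-\Pi_1$.
\item[iv)] If $n=2$ and the system of a Bessel vector $\eta$ is tight on the functions of mean zero, then $\Psi$ does not belong to the Sobolev space $H^{1/2}(\R\times\Sp^1)$. For $\eta=\eta_1$ we have $\Psi\in H^p(\R\times\Sp^1)$ for every $p<\frac12$.
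\end{itemize}
\end{thm}

By iii), every $\phi\in L_2(\Sp^2)$ is reconstructed, in the weak sense, by
\[
\phi=\int_{\Sp^2}\phi+\int_X\langle\phi,R_\gamma D_a\eta_1\rangle\,R_\gamma D_a\eta_1\,d\nu(\gamma,a).
\]
By i), no other wavelet makes a correction term unnecessary. Replacing $\eta$ by $a^{-1}D_a\eta$ does not change $A_\eta$ when $n=2$, so the support of $\eta_2$ can be shrunk to an arbitrarily small cap. Part iv) resembles the Balian--Low theorem in that exactness is paid for with regularity. It excludes all Lipschitz wavelets, see Remark~\ref{rem:lip}.

For non-zero spin, no correction term is needed.

\begin{thm}\label{thm:spin}
Let $s\in\Z\setminus\{0\}$, $j=|s|$ and $\lambda\in\R$, and put
\[
\eta(z)=\sqrt{j(j^2+\lambda^2)/\pi}\;|z|^{-2-j+2i\lambda}\,e^{-is\varphi}\;\mathbf 1_{\{|z|>1\}} .
\]
Then $\{U_{s,\lambda}(\gamma a)\eta\}_{(\gamma,a)\in X}$ is a Parseval frame for $L_2(\C)$.
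\end{thm}

Hence the fields of spin $s$ on $\Sp^2$, with the action $U_{s,0}$, admit a tight frame if and only if $s\ne0$. We do not treat the circle, nor the twisted scalar representations $U_{0,\lambda}$ with $\lambda\neq0$. The proofs of both theorems are assembled at the end of Section~\ref{sec:reg}.

%------------------------------------------------------------
\section{General necessary and sufficient tightness condition}\label{sec:cond}
%------------------------------------------------------------

\begin{prop}\label{prop:diag}
For $\eta\in L_2(\Sp^n)$ set
\[
G_\ell=\frac1{d_\ell}\int_0^\infty\|\Pi_\ell D_a\eta\|^2\,\frac{da}{a^{n+1}} .
\]
Then $\eta$ is a Bessel vector if and only if $(G_\ell)$ is bounded, and in this case $A_\eta=\sum_\ell G_\ell\Pi_\ell$. The same holds for $U_{s,\lambda}$, with $\ell\ge|s|$.
\end{prop}

\begin{proof}
The ranges of the $\Pi_\ell$ are irreducible and pairwise inequivalent. The Schur orthogonality relations therefore give
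\[
\int|\langle\phi,R_\gamma D_a\eta\rangle|^2\,d\gamma=\sum_\ell\frac{\|\Pi_\ell\phi\|^2\,\|\Pi_\ell D_a\eta\|^2}{d_\ell}.
\]
All terms are non-negative, so we may integrate in $a$ term by term.
\end{proof}

Thus tightness on $L_2(\Sp^n)$ means that $G_\ell=c>0$ for all $\ell\ge0$. Tightness on the functions of mean zero means the same for all $\ell\ge1$.

We substitute $a=e^{-t}$ and put
\[
g_{\ell,\mu}(t)=d_\ell^{-1/2}\,e^{\rho t}\,\langle D_{e^{-t}}\eta,Y_{\ell,\mu}\rangle,\qquad g_\ell=(g_{\ell,\mu})_\mu .
\]
We regard $g_\ell$ as a function on $\R$ with values in the space of square summable sequences. It has finitely many non-zero components, and
\begin{equation}\label{eq:gnorm}
\|g_\ell\|_{L_2(\R)}^2=G_\ell,\qquad |g_\ell(t)|^2\le\frac{e^{nt}\|\eta\|^2}{d_\ell}.
\end{equation}
Let $\Psi_\mu(x)=\int\Psi(x,\xi)\overline{E_\mu(\xi)}\,d\xi$ and
\[
v_{\ell,m}(x)=d_\ell^{-1/2}\cos^n(\tfrac\theta2)\,q_{\ell,m}(\cos\theta)\sin^m\theta .
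\]
For $n=2$ this is $v_{\ell,m}=\cos^2(\frac\theta2)\bar P_\ell^m(\cos\theta)$.

\begin{lemma}\label{lem:conv}
With $\kappa_n=2^\rho c_n$, so that $\kappa_2=1$, we have
\begin{equation}\label{eq:conv}
g_{\ell,\mu}(t)=\kappa_n\int_\R\Psi_\mu(x+t)\,v_{\ell,m}(x)\,dx .
\end{equation}
Moreover, for all $\ell\ge m$ and $x\in\R$, with $r=(\ell+1)e^x$ and $C=C(n,m)$,
\begin{equation}\label{eq:vbounds}
|v_{\ell,m}(x)|\le C\min\{r^m,\,r^{-(n-1)/2}\},\qquad|v_{\ell,0}(x)-1|\le Cr^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\sin\theta=\sech x$, $\cos\theta=-\tanh x$ and $d\theta=\sin\theta\,dx$. Hence $\Theta f=\sqrt{c_n}\,(\sech x)^\rho f$ defines a unitary map onto $L_2(\R\times\Sp^{n-1})$. Since
\[
\frac{\sech(x-\log a)}{\sech x}=\frac{2a}{(a^2-1)\cos\theta+a^2+1},
\]
it satisfies
\begin{equation}\label{eq:transl}
(\Theta D_af)(x,\xi)=(\Theta f)(x-\log a,\xi).
\end{equation}
Formula \eqref{eq:conv} follows by writing $e^{\rho t}=e^{\rho(x+t)}e^{-\rho x}$ and using $e^{\pm x}\sech x=1\mp\cos\theta$.

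The classical estimates for Jacobi polynomials \cite[Theorem 7.32.2]{Sz} give
\[
|q_{\ell,m}(\cos\theta)|\le C(\ell+1)^{m+(n-1)/2},\qquad
|q_{\ell,m}(\cos\theta)|\sin^{m+(n-1)/2}\theta\le C .
\]
Together with $\sin\theta=2e^x\cos^2(\frac\theta2)$, they yield the first bound in \eqref{eq:vbounds}. The polynomial $d_\ell^{-1/2}q_{\ell,0}$ has degree $\ell$, is bounded by $1$ on $[-1,1]$ and equals $1$ at $1$. By Markov's inequality its derivative is bounded by $\ell^2$, which yields the second bound.
\end{proof}

We write $\hat f(\tau)=\int f(x)e^{-i\tau x}dx$. In the variable $\tan(\theta/2)$ this is a Mellin transform.

\begin{rem}[Relation to {\cite{AV99,D20}}]
Proposition~\ref{prop:diag} and \eqref{eq:transl} are due to Antoine and Vandergheynst, see also \cite[Theorem 4.1 and Lemma 6.1]{D20}. In \cite[Section 7]{D20} the zonal part of \eqref{eq:conv} is Mellin transformed in order to show that $G_\ell>0$. Our Parseval wavelets have no zonal part. Our constants differ from those in \cite{D20} because we use probability measures.
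\end{rem}

%------------------------------------------------------------
\section{Obstructions to tightness}\label{sec:obstr}
%------------------------------------------------------------

Consecutive functions $g_\ell$ are linked by the generator of the dilations. Put
\[
\beta_{\ell,m}=(\ell+\rho-1)\alpha_{\ell,m},\qquad N_\ell=d_0+\dots+d_\ell .
\]

\begin{lemma}\label{lem:rec}
The functions $f_{\ell,\mu}=\sqrt{d_\ell}\,g_{\ell,\mu}$ are smooth and satisfy, with $f_{-1,\mu}=0$,
\begin{equation}\label{eq:rec}
\beta_{\ell+1,m}f_{\ell+1,\mu}-\beta_{\ell,m}f_{\ell-1,\mu}=\rho f_{\ell,\mu}-f_{\ell,\mu}' .
\end{equation}
Furthermore,
\begin{equation}\label{eq:pole}
0\le\beta_{\ell+1,m}\le\beta_{\ell+1,0},\qquad\beta_{\ell+1,0}\sqrt{d_\ell d_{\ell+1}}=\rho N_\ell .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:transl}, on smooth functions $\frac{d}{dt}D_{e^t}=-D_{e^t}B$ with $B=\sin\theta\,\partial_\theta+\rho\cos\theta$. Let $\Delta$ be the non-negative Laplacian, with eigenvalues $\ell(\ell+n-1)$. Then $2B=[\Delta,\cos\theta]$, so \eqref{eq:cos} gives
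\begin{equation}\label{eq:B}
BY_{\ell,\mu}=\beta_{\ell+1,m}Y_{\ell+1,\mu}-\beta_{\ell,m}Y_{\ell-1,\mu}.
\end{equation}
Differentiating $f_{\ell,\mu}(t)=e^{\rho t}\langle\eta,D_{e^t}Y_{\ell,\mu}\rangle$ proves \eqref{eq:rec}.

The inequality in \eqref{eq:pole} is read off from \eqref{eq:cos}. Evaluating \eqref{eq:B} for $\mu=0$ at the north pole and multiplying by $\sqrt{d_\ell}$, we get
\[
\rho\,d_\ell=\beta_{\ell+1,0}\sqrt{d_\ell d_{\ell+1}}-\beta_{\ell,0}\sqrt{d_{\ell-1}d_\ell}.
\]
Summation over $\ell$ gives the identity in \eqref{eq:pole}.
\end{proof}

The next inequality compares $G_\ell$ with the mean of its predecessors.

\begin{prop}\label{prop:energy}
For every Bessel vector $\eta$ and every $\ell\ge0$,
\begin{equation}\label{eq:energy}
\frac14\|g_{\ell+1}-g_\ell\|^2\le\frac{G_\ell+G_{\ell+1}}2-\frac1{N_\ell}\sum_{k=0}^\ell d_kG_k .
\end{equation}
\end{prop}

\begin{proof}
All $f_{k,\mu}$ lie in $L_2(\R)$. By \eqref{eq:rec}, so do their derivatives, and hence $\re\langle f_{k,\mu}',f_{k,\mu}\rangle=0$. We take the real part of the inner product of \eqref{eq:rec}, at index $k$, with $f_{k,\mu}$, and we sum over $k\le\ell$ and over $\mu$. The left-hand side telescopes, and we obtain
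\[
\sum_\mu\beta_{\ell+1,m}\re\langle f_{\ell+1,\mu},f_{\ell,\mu}\rangle=\rho\sum_{k\le\ell}d_kG_k .
\]
By \eqref{eq:pole}, with $\vartheta_\mu=\beta_{\ell+1,m}/\beta_{\ell+1,0}\in[0,1]$, this becomes
\[
\sum_\mu\vartheta_\mu\re\langle g_{\ell+1,\mu},g_{\ell,\mu}\rangle=\frac1{N_\ell}\sum_{k\le\ell}d_kG_k .
\]
Finally, for $p,q\in\C$ and $\vartheta\in[0,1]$ we have
\[
\tfrac12(|p|^2+|q|^2)-\vartheta\re(p\bar q)\ge\tfrac14|p-q|^2,
\]
because the left-hand side is affine in $\vartheta$ and the inequality holds for $\vartheta=0$ and $\vartheta=1$.
\end{proof}

\begin{thm}\label{thm:no}
Let $\eta$ be a Bessel vector and $c\ge0$. Assume that either $G_\ell=c$ for all $\ell$, or $n\ge3$ and $\sum_\ell d_\ell|G_\ell-c|<\infty$. Then $c=0$.
\end{thm}

\begin{proof}
We claim that $\sum_\ell\|g_{\ell+1}-g_\ell\|<\infty$. In the first case all terms vanish by \eqref{eq:energy}. In the second case put $\epsilon_\ell=|G_\ell-c|$. Then \eqref{eq:energy} gives
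\[
\|g_{\ell+1}-g_\ell\|\le C\bigl(\epsilon_\ell^{1/2}+\epsilon_{\ell+1}^{1/2}+N_\ell^{-1/2}\bigr).
\]
Since $n\ge3$, both $N_\ell^{-1/2}\asymp(\ell+1)^{-n/2}$ and $d_\ell^{-1}$ are summable. The claim follows from
\[
\sum_\ell\epsilon_\ell^{1/2}\le\Bigl(\sum_\ell d_\ell\epsilon_\ell\Bigr)^{1/2}\Bigl(\sum_\ell d_\ell^{-1}\Bigr)^{1/2}.
\]
Hence $g_\ell$ converges in $L_2$ to a function $g$ with $\|g\|^2=c$. By \eqref{eq:gnorm}, $g_\ell(t)\to0$ for every $t$. Thus $g=0$.
\end{proof}

\begin{rem}
Formula \eqref{eq:B} is a classical matrix element of the Lorentz algebra, see \cite{GMS63} for $n=2$. The summation in Proposition~\ref{prop:energy} is the Christoffel--Darboux argument. For $n=2$, the series $\sum N_\ell^{-1/2}$ is the harmonic series, so the second part of the proof only just fails. The next section shows that the conclusion fails too.
\end{rem}

%------------------------------------------------------------
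\section{Nearly tight frames and Parseval frames}\label{sec:parseval}
%------------------------------------------------------------

We first show that the obstruction on the full space leaves no gap between the frame bounds.

\begin{prop}\label{prop:near}
Let $\chi\in C_c^\infty(\R)$ with $\|\chi\|_2=1$, and put $\chi_\epsilon(x)=\epsilon^{1/2}\chi(\epsilon x)$. Let $\eta$ be the smooth axisymmetric function with $\Psi=\kappa_n^{-1}\chi_\epsilon'$. Then
\[
\sup_\ell|G_\ell^{1/2}-1|\le C\epsilon^{1/2},
\]
where $C$ depends only on $n$ and $\chi$.
\end{prop}

\begin{proof}
Write $v_{\ell,0}=\mathbf 1_{(-\infty,-\log(\ell+1))}+u_\ell$. By \eqref{eq:vbounds}, the norms $\|u_\ell\|_2$ are bounded uniformly in $\ell$. Only the component $\mu=0$ occurs, and \eqref{eq:conv} gives
\[
g_{\ell,0}(t)=\chi_\epsilon\bigl(t-\log(\ell+1)\bigr)+\int\chi_\epsilon'(x+t)\,u_\ell(x)\,dx .
\]
The first term has norm $1$. By Young's inequality, the second has norm at most $\epsilon^{1/2}\|\chi'\|_1\|u_\ell\|_2$.
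\end{proof}

\emph{From now on, $n=2$.} The exact constructions rest on the following identity for the Mellin transforms of the associated Legendre functions. Its right-hand side does not depend on the degree.

\begin{lemma}\label{lem:mellin}
Let $1\le j\le\ell$ and $\lambda\in\R$, and put $V(x)=\sin^{-2i\lambda}(\frac\theta2)\,v_{\ell,j}(x)$. Then
\[
\frac1{2\pi}\int_\R\frac{|\hat V(\tau)|^2}{j^2+\tau^2}\,d\tau=\frac1{4j(j^2+\lambda^2)} .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} By \eqref{eq:vbounds} we have $V\in L_1\cap L_2$. By Plancherel's theorem, the left-hand side equals $\|F\|_2^2$, where
\[
F(x)=e^{-jx}\int_{-\infty}^xe^{jx'}V(x')\,dx' .
\]
Put $y=\sin^2(\frac\theta2)$, so that $e^{2x}=y/(1-y)$ and $dx=dy/(2y(1-y))$. We can write
\[
\bar P_\ell^j(\cos\theta)=\bigl(y(1-y)\bigr)^{j/2}q(y),
\]
where $q$ is a real polynomial of degree $k=\ell-j$. It is orthogonal to all polynomials of lower degree with respect to the weight $y^j(1-y)^j$ on $[0,1]$. In this variable,
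\[
e^{jx}V\,dx=\tfrac12\,y^{j-1-i\lambda}q(y)\,dy .
\]
Let $u$ be the unique polynomial of degree $k$ with
\begin{equation}\label{eq:ode}
yu'+(j-i\lambda)u=q .
\end{equation}
Then $F=\frac12e^{-jx}y^{j-i\lambda}u(y)$, and so
\[
\|F\|_2^2=\frac18\,\mathcal I,\qquad\mathcal I=\int_0^1y^{j-1}(1-y)^{j-1}|u(y)|^2\,dy .
\]

\textbf{Step 2:} By \eqref{eq:ode} we have $(y^{2j}|u|^2)'=2y^{2j-1}\re(q\bar u)$. We multiply by $y^{-j}(1-y)^j$ and integrate by parts. The boundary terms vanish since $j\ge1$, and we get
\[
j\,\mathcal I=2\re\int_0^1q\,\bar u\;y^{j-1}(1-y)^j\,dy .
\]
Again by \eqref{eq:ode}, the polynomial $\bar u-q/(j+i\lambda)$ vanishes at $y=0$. It is therefore $y$ times a polynomial of degree less than $k$. By orthogonality we may replace $\bar u$ by $q/(j+i\lambda)$ in the last integral. This gives
\[
j\,\mathcal I=\frac{2j}{j^2+\lambda^2}\int_0^1q^2\,y^{j-1}(1-y)^j\,dy
=\frac{2j}{j^2+\lambda^2}\int_{-1}^1\frac{\bar P_\ell^j(p)^2}{1-p}\,dp .
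\]
Since $(\bar P_\ell^j)^2$ is even, the last integral equals $\int_{-1}^1\bar P_\ell^j(p)^2(1-p^2)^{-1}dp$, which is $1/j$ by \cite[14.17.8]{DLMF}. Hence $\mathcal I=2/(j(j^2+\lambda^2))$.
\end{proof}

\begin{thm}\label{thm:step}
Let $j\ge1$, and define $\eta$ through \eqref{eq:Psi} by
\[
\Psi=\sqrt{8j^3}\;e^{-jx}\,\mathbf 1_{\{x>0\}}\cos j\varphi
\qquad\text{or, if $j\ge2$, by}\qquad
\Psi=\sqrt{8j^3}\;e^{jx}\,\mathbf 1_{\{x<0\}}\cos j\varphi .
\]
Then $\eta$ is bounded and $A_\eta=\sum_{\ell\ge j}\Pi_\ell$.
\end{thm}

\begin{proof}
The function $\eta$ is bounded because $1-\cos\theta=2e^{2x}/(1+e^{2x})$. Only the components $m=\pm j$ occur, so $G_\ell=0$ for $\ell<j$. In both cases,
\[
|\hat\Psi_{\pm j}(\tau)|^2=\frac{2j^3}{j^2+\tau^2}.
\]
For $\ell\ge j$, formula \eqref{eq:conv} gives $\hat g_{\ell,\pm j}(\tau)=\hat\Psi_{\pm j}(\tau)\,\hat v_{\ell,j}(-\tau)$. Lemma~\ref{lem:mellin} with $\lambda=0$ then yields
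\[
G_\ell=2\cdot2j^3\cdot\frac1{4j^3}=1 .\qedhere
\]
\end{proof}

\begin{rem}[Relation to {\cite[Section 5]{D20}} and {\cite{Ko96}}]
For $j=1$ and $\lambda=0$, Lemma~\ref{lem:mellin} amounts to $\|Q_\ell\|^2_{L_2[-1,1]}=\ell(\ell+1)$, where $Q_\ell(p)=(1-P_\ell(p))/(1-p)$. This is the polynomial whose $L_1$ norm is estimated in \cite{D20} to obtain the upper frame bound. In general, the Mellin transforms $\hat V$ are Gamma factors times continuous Hahn polynomials, see \cite{Ko96}. The lemma may therefore have an equivalent form in the literature on special functions. What is new here is its consequence for the frame operator.
\end{rem}

%------------------------------------------------------------
\section{Regularity of tight wavelets}\label{sec:reg}
%------------------------------------------------------------

The wavelets of Theorem~\ref{thm:step} jump across a circle. We now show that a singularity of this strength cannot be avoided. Let $\eta$ be a Bessel vector on $\Sp^2$. For $m\in\Z$ and $\tau\in\R$ we put
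\[
\zeta_\ell=(2\pi)^{-1/2}\,\hat g_{\ell,m}(\tau),\qquad Z=\sqrt{m^2+\tau^2},\qquad L=\ell+1 .
\]
We multiply \eqref{eq:rec} by $\sqrt{d_\ell}$ and take Fourier transforms. For almost every $\tau$ and all $\ell\ge0$ this gives
\begin{equation}\label{eq:rec2}
b_{\ell+1}\zeta_{\ell+1}-b_\ell\zeta_{\ell-1}=(2\ell+1)(1-i\tau)\zeta_\ell,\qquad b_\ell=\ell\sqrt{(\ell^2-m^2)_+},
\end{equation}
and $\zeta_\ell=0$ for $\ell<|m|$. We use the notation
\begin{gather*}
w_\ell=|\zeta_\ell|^2,\qquad\bar w_\ell=\frac{w_\ell+w_{\ell+1}}2,\qquad S_\ell=\sum_{k\le\ell}(2k+1)w_k,\\
h_\ell=\frac{S_\ell}L,\qquad\sigma_\ell=\frac{S_\ell}{L^2},\qquad e_\ell=\bar w_\ell-\sigma_\ell .
\end{gather*}
Quantities with index $-1$ are zero. The first lemma gives an exact identity and two inequalities for a fixed pair $(m,\tau)$.

\begin{lemma}\label{lem:first}
For every $\ell\ge0$ we have
\begin{multline}\label{eq:ident}
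(2\ell+1)Z^2(h_\ell-h_{\ell-1})\\
=2L^3e_\ell+2\ell^3e_{\ell-1}-m^2\bigl[L(w_{\ell+1}-w_\ell)-\ell(w_\ell-w_{\ell-1})\bigr]
\end{multline}
and
\begin{equation}\label{eq:ebound}
0\le e_\ell\le\frac{2Z^2}{L^2}\,\bar w_\ell,\qquad\frac14(w_{\ell+1}-w_\ell)^2\le2\bar w_\ell e_\ell .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1:} Multiply \eqref{eq:rec2} by $\bar\zeta_\ell$ and separate real and imaginary parts. By induction, there are real numbers $T_\ell$ with
\begin{equation}\label{eq:ST}
b_{\ell+1}\zeta_{\ell+1}\bar\zeta_\ell=S_\ell-iT_\ell,\qquad T_\ell+T_{\ell-1}=\tau(2\ell+1)w_\ell .
\end{equation}
We claim that
\begin{equation}\label{eq:firstint}
b_{\ell+1}^2(w_\ell+w_{\ell+1})=(2L^2-Z^2)S_\ell+2L\tau T_\ell .
\end{equation}
For $\ell<|m|$ both sides vanish. Let $\ell\ge|m|$. We multiply \eqref{eq:rec2} by the conjugate of $b_{\ell+1}\zeta_{\ell+1}+b_\ell\zeta_{\ell-1}$ and take real parts. This gives
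\[
b_{\ell+1}^2w_{\ell+1}-b_\ell^2w_{\ell-1}=(2\ell+1)\bigl(S_\ell+S_{\ell-1}+\tau(T_\ell-T_{\ell-1})\bigr).
\]
We also have
\begin{align*}
(b_{\ell+1}^2-b_\ell^2)w_\ell&=(L^2+\ell^2-m^2)(S_\ell-S_{\ell-1}),\\
(2\ell+1)\tau(T_\ell-T_{\ell-1})&=2L\tau T_\ell-2\ell\tau T_{\ell-1}-\tau^2(S_\ell-S_{\ell-1}),
\end{align*}
the second by \eqref{eq:ST}. Combining these three equations shows that the two sides of \eqref{eq:firstint} have the same increment from $\ell-1$ to $\ell$. This proves the claim.

In \eqref{eq:firstint} we may replace $b_{\ell+1}^2$ by $L^2(L^2-m^2)$, since $w_\ell=w_{\ell+1}=0$ if $L<|m|$. Dividing by $L$, we arrive at
\begin{equation}\label{eq:star}
2\tau T_\ell=2L^3e_\ell-2m^2L\bar w_\ell+Z^2h_\ell .
\end{equation}

\textbf{Step 2:} We add \eqref{eq:star} for $\ell$ and for $\ell-1$. By \eqref{eq:ST}, the left-hand side becomes $2(Z^2-m^2)(2\ell+1)w_\ell$. Since $(2\ell+1)w_\ell=Lh_\ell-\ell h_{\ell-1}$, we have
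\[
2(2\ell+1)w_\ell-h_\ell-h_{\ell-1}=(2\ell+1)(h_\ell-h_{\ell-1}).
\]
Rearranging gives \eqref{eq:ident}.

\textbf{Step 3:} By \eqref{eq:ST}, $S_\ell^2+T_\ell^2\le L^4w_\ell w_{\ell+1}$. Hence $e_\ell\ge0$, and
\[
\frac{T_\ell^2}{L^4}+\frac14(w_{\ell+1}-w_\ell)^2\le\bar w_\ell^2-\sigma_\ell^2\le2\bar w_\ell e_\ell .
\]
This contains the last inequality in \eqref{eq:ebound}. It also gives
\[
\frac{2|\tau T_\ell|}{L}\le2L|\tau|\sqrt{2\bar w_\ell e_\ell}\le L^2e_\ell+2\tau^2\bar w_\ell .
\]
Inserting this into \eqref{eq:star}, we obtain $L^2e_\ell\le2(m^2+\tau^2)\bar w_\ell$.
\end{proof}

Next we let $\ell\to\infty$. The point of the following lemma is that the error is bounded by the \emph{first} power of $Z$, uniformly in $\ell$.

\begin{lemma}\label{lem:limit}
Let $Z>0$. The limit $w_\infty=\lim_\ell w_\ell$ exists, and $h_\ell-Lw_\infty\to0$. With an absolute constant $C$,
\begin{equation}\label{eq:dom}
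|h_\ell-Lw_\infty|\le CZw_\infty\qquad\text{for all }\ell\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1:} Let $L\ge2Z$. By \eqref{eq:ebound} we have $e_\ell\le\bar w_\ell/2$, and so $\bar w_\ell\le2\sigma_\ell$. Hence
\begin{equation}\label{eq:small}
e_\ell\le\frac{4Z^2}{L^2}\,\sigma_\ell,\qquad
|w_{\ell+1}-\sigma_\ell|\le e_\ell+\sqrt{2\bar w_\ell e_\ell}\le\frac{6Z}L\,\sigma_\ell .
\end{equation}
Since $\sigma_{\ell+1}-\sigma_\ell=\frac{2L+1}{(L+1)^2}(w_{\ell+1}-\sigma_\ell)$, it follows that
\[
|\sigma_{\ell+1}-\sigma_\ell|\le12ZL^{-2}\sigma_\ell .
\]
Thus $\sigma_\ell$ converges, and by \eqref{eq:small} $w_\ell$ has the same limit $w_\infty$. For $L\ge48Z$ we have $\sum_{k\ge L}12Zk^{-2}\le24Z/L\le\frac12$. Multiplying the ratios of consecutive terms therefore gives $|\sigma_\ell-w_\infty|\le CZw_\infty/L$. This is \eqref{eq:dom} for $L\ge48Z$.

\textbf{Step 2:} For $\ell\ge1$, the inequality $e_{\ell+1}\ge0$ gives
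\[
S_{\ell+2}-S_\ell\ge2(2\ell+3)\bar w_{\ell+1}\ge\frac{2(2\ell+3)}{(\ell+2)^2}\,S_\ell\ge\frac2{\ell+1}\,S_\ell .
\]
This means that $h_{\ell+2}\ge h_\ell$. Now let $2\le L<48Z$. Choose $\ell'>\ell$ of the same parity as $\ell$ with $48Z\le\ell'+1\le96Z$. By Step 1, $h_\ell\le h_{\ell'}\le CZw_\infty$. Since also $Lw_\infty\le48Zw_\infty$, we obtain \eqref{eq:dom} in this range too.

\textbf{Step 3:} From the definition of $\sigma_\ell$,
\[
(\ell+3)^2(\sigma_{\ell+2}-\sigma_\ell)=(4\ell+8)(e_{\ell+1}+\sigma_{\ell+1}-\sigma_\ell)+(w_{\ell+2}-w_{\ell+1}).
\]
For fixed $(m,\tau)$, the right-hand side is $\mathcal O(1/\ell)$ by Step 1. Summing in steps of two gives $\sigma_\ell-w_\infty=\mathcal O(\ell^{-2})$, and so $h_\ell-Lw_\infty\to0$.
\end{proof}

The limit is identified by the Bessel asymptotics, as in \cite[Section 7]{D20}.

\begin{lemma}\label{lem:bessel}
If $\Psi\in L_2(\R\times\Sp^1)$, then for every $m$ and almost every $\tau$,
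\[
w_\infty=\frac{|\hat\Psi_m(\tau)|^2}{2\pi Z^2}.
\]
\end{lemma}

\begin{proof}
Let $j=|m|$ and $\ell\ge j$. If $j\ge1$, then $v_{\ell,j}\in L_1$, and \eqref{eq:conv} gives
\begin{equation}\label{eq:prod}
\hat g_{\ell,m}(\tau)=\hat\Psi_m(\tau)\,\hat v_{\ell,j}(-\tau).
\end{equation}
If $j=0$, then $v_{\ell,0}-\mathbf 1_{(-\infty,0)}\in L_1$. For $\tau\ne0$ we then define
\[
\hat v_{\ell,0}(\tau)=\lim_{\epsilon\downarrow0}\int v_{\ell,0}(x)e^{(\epsilon-i\tau)x}dx .
\]
The indicator function contributes $\int_{-\infty}^t\Psi_0(x)\,dx$ to \eqref{eq:conv}. This integral converges because $\eta\in L_2$ means $e^{-x}\Psi\in L_2$. As a function of $t$ it lies in $L_2$, since $g_{\ell,0}$ and the remaining convolution do. Its Fourier transform is therefore $\hat\Psi_0(\tau)/(i\tau)$, and \eqref{eq:prod} holds in this case too.

By the Mehler--Heine formula \cite[Theorem 8.1.1]{Sz}, $v_{\ell,j}(x-\log2\ell)\to J_j(e^x)$ pointwise. By \eqref{eq:vbounds} and dominated convergence, the difference tends to zero in $L_1(\R)$, also for $j=0$. Weber's integral \cite[10.22.43]{DLMF} now gives, for $Z\neq0$,
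\[
\lim_{\ell\to\infty}|\hat v_{\ell,j}(\tau)|
=\frac12\left|\frac{\Gamma\bigl(\frac{j-i\tau}2\bigr)}{\Gamma\bigl(\frac{j+i\tau}2+1\bigr)}\right|=\frac1Z .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:rough}
Let $\eta$ be a Bessel vector on $\Sp^2$ with $G_\ell=1$ for all $\ell\ge1$. Then $\Psi\notin H^{1/2}(\R\times\Sp^1)$.
\end{thm}

\begin{proof}
\textbf{Step 1:} We abbreviate $\sum_{m\in\Z}\int_\R d\tau$ by $\int$, so that $G_\ell=\int w_\ell$. Put $\delta=1-G_0$. Then
\[
\int e_0=\frac\delta2,\qquad\int e_\ell=\frac\delta{L^2}\quad(\ell\ge1).
\]
Thus $\delta\ge0$ by \eqref{eq:ebound}, and $\delta>0$ by Theorem~\ref{thm:no}. Set
\[
H_\ell=\int Z^2h_\ell,\qquad M_\ell=\int m^2w_\ell,\qquad\Delta_\ell=M_{\ell+1}-M_\ell .
\]
These numbers are finite, because each $g_\ell$ has finitely many components and $g_\ell'\in L_2$. Moreover $M_0=0$. Integrating \eqref{eq:ident}, we get
\[
H_\ell-H_{\ell-1}=r_\ell\,\delta-\frac{L\Delta_\ell-\ell\Delta_{\ell-1}}{2\ell+1},
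\]
where $r_0=1$, $r_1=\frac53$ and $r_\ell=2$ for $\ell\ge2$. Summation gives, for $\ell\ge1$,
\begin{equation}\label{eq:H}
H_\ell=2L\delta-\frac43\,\delta-\frac{L}{2\ell+1}\,\Delta_\ell-R_\ell ,
\end{equation}
where $R_\ell=\sum_{k<\ell}\pi_k\Delta_k$ and $\pi_k=\frac12\bigl(\frac1{2k+1}+\frac1{2k+3}\bigr)$. The numbers $\pi_k$ decrease and $M_0=0$. Summation by parts therefore shows that
\[
0\le R_\ell\le\pi_0\max_{k\le\ell}M_k .
\]

\textbf{Step 2:} Suppose that $\Psi\in H^{1/2}(\R\times\Sp^1)$, that is, $\int(1+Z)|\hat\Psi_m(\tau)|^2<\infty$. By Lemma~\ref{lem:bessel},
\[
W=\int Z^2w_\infty<\infty\qquad\text{and}\qquad\int Z^3w_\infty<\infty .
\]
Lemma~\ref{lem:limit} and dominated convergence yield
\begin{equation}\label{eq:Hlim}
H_\ell-LW\to0 .
\end{equation}
Consequently the numbers
\[
M_\ell\le\int Z^2w_\ell=\frac{LH_\ell-\ell H_{\ell-1}}{2\ell+1}
\]
are bounded, and so are $\Delta_\ell$ and $R_\ell$. Comparing \eqref{eq:H} with \eqref{eq:Hlim}, we first find $W=2\delta$, and then
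\[
\frac L{2\ell+1}\,\Delta_\ell=-\frac43\,\delta-R_\ell+o(1)\le-\frac43\,\delta+o(1).
\]
Hence $M_{\ell+1}-M_\ell\le-\delta$ for all large $\ell$. This contradicts $M_\ell\ge0$.
\end{proof}

\begin{rem}\label{rem:lip}
Let $\eta$ be a Lipschitz function on $\Sp^2$ and a Bessel vector, and let $\eta_*$ be its value at the south pole. Since $v_{0,0}(x)=(1+e^{2x})^{-1}$, formula \eqref{eq:conv} gives $g_{0,0}(t)=2\eta_*t+\mathcal O(1)$ as $t\to\infty$. Hence $\eta_*=0$. Then $\Psi$ and its first derivatives are $\mathcal O(e^{-|x|})$, so that $\Psi\in H^1$. Theorem~\ref{thm:rough} therefore excludes every Lipschitz wavelet, such as the spherical difference of Gaussians in \cite{AV99}, whatever its parameters.
\end{rem}

It remains to collect the pieces.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:main}.}
By Proposition~\ref{prop:diag}, we have $\|A_\eta-I\|=\sup_\ell|G_\ell-1|$, and the trace norm of $A_\eta-cI$ is $\sum_\ell d_\ell|G_\ell-c|$. Assertion i) therefore follows from Theorem~\ref{thm:no} and Proposition~\ref{prop:near}, and assertion ii) from Theorem~\ref{thm:no}.

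Assertion iii) is Theorem~\ref{thm:step}, with the first formula for $j=1$ and the second for $j=2$.

The first claim in iv) follows from Theorem~\ref{thm:rough} after multiplying $\eta$ by a constant. For $\eta_1$, the only non-zero components satisfy $|\hat\Psi_{\pm1}(\tau)|^2=2/(1+\tau^2)$, which gives the second claim. \hfill$\Box$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:spin}.}
Let $C_0^2=j(j^2+\lambda^2)/\pi$ and $\eta_a=U_{s,\lambda}(a)\eta$. The vector $\eta_a$ is fixed by the rotations about the polar axis. Hence $\Pi_\ell\eta_a$ is a multiple of the vector $\phi_\ell$ in \eqref{eq:spinbasis}.

With $r=|z|=e^x$ we have $(1+r^2)^{-1}=\cos^2(\frac\theta2)$ and $(1+r^2)^{i\lambda}r^{-2i\lambda}=\sin^{-2i\lambda}(\frac\theta2)$. Integration in polar coordinates gives
\[
|\langle\phi_\ell,\eta_a\rangle|^2=4\pi C_0^2\,(2\ell+1)\,a^2\left|\int_{\log a}^\infty e^{-j(x-\log a)}\,V(x)\,dx\right|^2,
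\]
with $V$ as in Lemma~\ref{lem:mellin}. By Plancherel's theorem and that lemma, for every $\ell\ge j$,
\[
G_\ell=4\pi C_0^2\cdot\frac1{2\pi}\int_\R\frac{|\hat V(\tau)|^2}{j^2+\tau^2}\,d\tau=\frac{\pi C_0^2}{j(j^2+\lambda^2)}=1 .
\]
No other degrees occur in $U_{s,\lambda}$, so the frame operator is the identity by Proposition~\ref{prop:diag}. \hfill$\Box$

\end{document}
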